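\documentclass[12pt]{amsart}
\usepackage[a4paper,hmargin=2cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\hz}{\hat{z}}
\newcommand{\hl}{\hat{l}}
\newcommand{\hr}{\hat{r}}
\newcommand{\hy}{\hat{y}}
\newcommand{\hx}{\hat{x}}
\newcommand{\tk}{\tilde{\kappa}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\toP}{\overset{\mathbb{P}}{\longrightarrow}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

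\title[A short proof of the spiked SSK ground state expansion]{A short proof of the ground state expansion for the spiked spherical Sherrington-Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belius and Fr\"ober expanded the ground state of the spiked spherical Sherrington-Kirkpatrick model up to an error that vanishes in probability, both on the sphere and on the ball. We give a short proof of both results. The law of large numbers determines the Lagrange multiplier of the maximizer to leading order, and one Taylor expansion then yields the fluctuations. Neither minimax analysis nor eigenvalue rigidity is used. We also restore a term missing from the stated second-order coefficient.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the maximum of a Gaussian quadratic form in $N$ variables, perturbed by a function of a single direction. On the sphere this is the ground state of the spherical Sherrington-Kirkpatrick model \cite{KTJ76} with a ``spike''. On the ball, with a radial term added, it includes the maximal TAP free energy of that model \cite{TAP77,BK19}. Belius and Fr\"ober \cite{BF23} found the terms of order $N$, $\sqrt N$ and $1$ of both maxima. Our purpose is to derive their two theorems by a much shorter argument.

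Let $J$ be a symmetric $N\times N$ matrix whose entries $J_{ij}$, $i\le j$, are independent centered Gaussians of variance $\frac12(1+\delta_{ij})$. Fix $\beta>0$ and a unit vector $v\in\mathbb{R}^N$. For $f:[-1,1]\to\mathbb{R}$ set
\[
H_N(\sigma)=\sqrt N\,\sigma^TJ\sigma,\qquad L_N=\sup_{|\sigma|=1}\{\beta H_N(\sigma)+Nf(v\cdot\sigma)\}.
\]
The results are expressed through
\[
A=\frac{J}{\sqrt N},\qquad z(\alpha)=\sqrt{2(1-\alpha^2)},\qquad \ell(\alpha)=\frac{2-\alpha^2}{z(\alpha)}.
\]

\begin{theorem}[Sphere]\label{thm:sphere}
Let $f\in C^0([-1,1])$ and $\cB(\alpha)=f(\alpha)+\beta z(\alpha)$.

\noindent\textbf{(a)} (Leading order) We have $L_N/N\to\max_{[-1,1]}\cB$ in probability.

\noindent\textbf{(b)} (Fluctuations) Suppose that $f\in C^2([-1,1])$, that $\ha\ne0$ is the only global maximizer of $\cB$, and that $\cB''(\ha)<0$. Put $\hz=z(\ha)$, $\hl=\ell(\ha)$, $G_N=(\hl-A)^{-1}$ and
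\[
U_N=\sqrt N\Big(v^TG_Nv-\frac{\Tr G_N}{N}\Big),\quad
U_N'=-\sqrt N\Big(v^TG_N^2v-\frac{\Tr G_N^2}{N}\Big),\quad
\Lambda_N=\Tr G_N-N\hz.
\]
Then, with $V_N=(U_N,U_N')^T$,
\begin{equation}\label{eq:sphere}
L_N=N\cB(\ha)+\sqrt N\kappa U_N+\kappa\Lambda_N-\tfrac12V_N^TGV_N+\oP(1),
\end{equation}
where $\kappa=\beta\ha^2/\hz^2$ and
\[
G=\frac{8\beta^2\ha^2}{\hz^8\cB''(\ha)}
\begin{pmatrix}2&\frac{\ha^4}{\hz}\\[2pt] \frac{\ha^4}{\hz}&\frac{\ha^8}{2\hz^2}\end{pmatrix}
+\begin{pmatrix}\frac{2\kappa}{\hz}&0\\0&0\end{pmatrix}+Q,
\qquad
Q=\frac{\beta\ha^4}{\hz^7}\begin{pmatrix}4\hz^2&2\hz\ha^2\\2\hz\ha^2&\ha^4\end{pmatrix}.
\]
Moreover $(U_N,U_N',\Lambda_N)$ converges in law to a Gaussian vector $(U,U',\Lambda)$. The pair $(U,U')$ is centered and independent of $\Lambda$, and
\begin{equation}\label{eq:law}
\begin{gathered}
\Var U=\frac{\hz^4}{\ha^2},\qquad \Cov(U,U')=-\frac{\hz^5(1+\ha^2)}{\ha^6},\qquad
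\Var U'=\frac{\hz^6(2+\ha^2+\ha^4)}{\ha^{10}},\\
\mathbb{E}\Lambda=\frac{\hz^3}{2\ha^4},\qquad\Var\Lambda=\frac{\hz^4}{\ha^8}.
\end{gathered}
\end{equation}
These conclusions remain true if the global maximizers are exactly $\pm\ha\neq0$ and $\cB''(\ha)=\cB''(-\ha)<0$.
\end{theorem}

In (b) one automatically has $|\ha|<1$, because $z$ has infinite slope at $\pm1$. For linear $f$, part (a) goes back to \cite{DZ15,BK19}, and the Gaussian fluctuations of order $\sqrt N$ follow from \cite{CS17}.

For the second theorem let $\cR\subset[0,1]$ be closed and non-empty, let $g:\cR\to\mathbb{R}$, and set
\[
\tilde L_N=\sup_{m\in\mathbb{R}^N:\,|m|\in\cR}\{\beta H_N(m)+Nf(v\cdot m)+Ng(|m|)\}.
\]

\begin{theorem}[Ball]\label{thm:ball}
Let $f,g$ be continuous and $\tilde\cB(\alpha,r)=f(r\alpha)+g(r)+\beta r^2z(\alpha)$.

\noindent\textbf{(a)} (Leading order) We have $\tilde L_N/N\to\max_{[-1,1]\times\cR}\tilde\cB$ in probability.

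\noindent\textbf{(b)} (Fluctuations) Suppose that $f,g$ are $C^2$, and that $\tilde\cB$ has only one global maximizer $(\ha,\hr)$. Suppose that it is an interior point of $[-1,1]\times\cR$, that $\ha\ne0$, and that $\nabla^2\tilde\cB(\ha,\hr)$ is negative definite. Define $\hz,\kappa,Q,U_N,V_N,\Lambda_N$ from $\ha$ as in Theorem \ref{thm:sphere}, and put $\tk=\hr^2\kappa$. Then
\begin{equation}\label{eq:ball}
\tilde L_N=N\tilde\cB(\ha,\hr)+\sqrt N\tk U_N+\tk\Lambda_N-\tfrac12V_N^T\tilde GV_N+\oP(1),
\end{equation}
where
\[
\tilde G=K^T\big(\nabla^2\tilde\cB(\ha,\hr)\big)^{-1}K+\begin{pmatrix}\frac{2\tk}{\hz}&0\\0&0\end{pmatrix}+\hr^2Q,
\qquad
K=\frac{2\beta\hr\ha}{\hz^2}\begin{pmatrix}\frac{2\hr}{\hz^2}&\frac{\hr\ha^4}{\hz^3}\\[2pt] \ha&0\end{pmatrix},
\]
and $(U_N,U_N',\Lambda_N)$ has the limit described in Theorem \ref{thm:sphere}. This remains true if the global maximizers are exactly the two interior points $(\pm\ha,\hr)$, $\ha\ne0$, and the Hessians there are negative definite with the same diagonal.
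\end{theorem}

\begin{remark}\label{rem:diff}
These are Theorems 1.1 and 1.2 of \cite{BF23} under slightly weaker hypotheses: that paper asks for $C^3$ regularity and, in the last case, for equal Hessians. Our formulas differ from those printed in its arXiv version in two respects.

First, the terms $Q$ and $\hr^2Q$ are absent there. They are present, as $ww^T/h_{l,l}$, in the general minimax formula of \cite[Section 6.3]{BF23}, but are lost when that formula is specialized. Section \ref{sec:example} confirms independently that \eqref{eq:sphere} is false without $Q$.

Second, we have corrected misprints in the definitions of $\hz$ and $\Lambda_N$, and inserted the factors $N$ and $\hr^2$ in \eqref{eq:ball}. In these places we follow the proofs in \cite{BF23}.
\end{remark}

\subsection{Earlier work}
The only earlier proof we know of is that of \cite{BF23}. It uses Lagrange duality on each slice $v\cdot\sigma=\alpha$ to write the maximum as a random minimax. It expands the weighted Stieltjes transform uniformly in its argument, using eigenvalue rigidity. It then localizes the minimax in two stages and solves the approximating quadratic minimax. None of these steps is needed below. We do keep from \cite{BF23} the function $h_N$ in \eqref{eq:h}, the standard Gaussian representation of a uniform unit vector, and the appeal to \cite{BY05} for the trace of the resolvent.

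Solving the Lagrange equations of a quadratic function on the sphere by means of the resolvent is classical \cite{FG65}. It was applied to this model with a linear field in \cite{FLD14,Kiv19}. Lemma \ref{lem:taylor} is the usual expansion of a perturbed critical value, familiar from M-estimation and perturbation analysis \cite{vdV98,BS00}. For fluctuations at positive temperature with a linear field see \cite{BCLW21,LS20}.

\subsection{Sketch of proof}
Let $s_N(l)=v^T(l-A)^{-1}v$, and let $\lmax$ be the top eigenvalue of $A$. For $l>\lmax$ and $|\sigma|=1$, the Cauchy-Schwarz inequality gives $\sigma^TA\sigma\le l-(v\cdot\sigma)^2/s_N(l)$, with equality when $\sigma$ is parallel to $(l-A)^{-1}v$. Using this at finitely many $l$ proves the law of large numbers.

For the fluctuations we look at an actual maximizer $\sigma$. Its Lagrange multiplier $l$ is an explicit function of its overlap $\alpha=v\cdot\sigma$ and its energy $\sigma^TA\sigma$. \emph{The law of large numbers already gives the limits of both}, so $l\to\hl>\sqrt2$. Thus $l-A$ is invertible, and the Lagrange equation says that $L_N/N$ is the value of
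\[
(\alpha,l)\mapsto f(\alpha)+\beta\big(l-\alpha^2/s_N(l)\big)
\]
at a critical point close to $(\ha,\hl)$. Taylor's formula computes a non-degenerate critical value whatever the signature of the Hessian, so the saddle structure plays no role. The substitution $l=\ell(\alpha)+t$ makes the limiting Hessian block diagonal, and the coefficients can then be read off.

\subsection{Organization}
Section \ref{sec:rmt} contains the probabilistic input and Section \ref{sec:reduction} the linear algebra. Parts (a) are proved in Section \ref{sec:leading} and parts (b) in Section \ref{sec:fluct}. Section \ref{sec:example} checks the formula for $G$ on an example.

\subsection{Notation}
We write $X_N=\OP(a_N)$ if $X_N/a_N$ is tight, and $X_N=\oP(a_N)$ if it tends to zero in probability. Objects that are defined only with probability tending to one may be given any value otherwise.

The sphere is the case $\cR=\{1\}$, $g=0$ of the ball, and we treat the two together. We write $y=(\alpha,r)$ for the ball, and $y=\alpha$ with $r=\hr=1$ for the sphere. In both cases $\cB(y)=f(r\alpha)+g(r)+\beta r^2z(\alpha)$. Substituting $m=r\sigma$, the quantity $L_N/N$ or $\tilde L_N/N$ becomes
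\begin{equation}\label{eq:M}
M_N=\max_{|\sigma|=1,\ r\in\cR}\big\{f(r\,v\cdot\sigma)+g(r)+\beta r^2\sigma^TA\sigma\big\}.
\end{equation}

\section{Random matrix preliminaries}\label{sec:rmt}

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $A$, and let $\musc(dx)=\pi^{-1}\sqrt{2-x^2}\,dx$ on $[-\sqrt2,\sqrt2]$. We use three classical facts.
\begin{enumerate}
\item[(F1)] In probability, $\frac1N\sum_i\delta_{\lambda_i}\to\musc$ weakly and $\lmax\to\sqrt2$ \cite[Section 2.1]{AGZ10}.
\item[(F2)] By orthogonal invariance, the coordinates of $v$ in an eigenbasis of $A$ may be taken to be $\xi/|\xi|$, where $\xi$ is a standard Gaussian vector independent of the eigenvalues.
\item[(F3)] Let $\varphi$ be a real function that is analytic near $[-\sqrt2,\sqrt2]$, and write $\varphi(\sqrt2\cos\theta)=\sum_{k\in\mathbb{Z}}\tau_ke^{ik\theta}$. Then $\sum_i\varphi(\lambda_i)-N\int\varphi\,d\musc$ converges in law to a Gaussian with mean $\frac14(\varphi(\sqrt2)+\varphi(-\sqrt2))-\frac12\tau_0=\sum_{k\ge1}\tau_{2k}$ and variance $2\sum_{k\ge1}k\tau_k^2$ \cite[Theorem 1.1]{BY05}.
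\end{enumerate}

For $l>\sqrt2$ let $s(l)=\int(l-x)^{-1}\musc(dx)=l-\sqrt{l^2-2}$. If $0<|\alpha|<1$, $z=z(\alpha)$ and $l=\ell(\alpha)$, then $\sqrt{l^2-2}=\alpha^2/z$. Hence $l>\sqrt2$, and at this point
\begin{equation}\label{eq:s}
s=z,\qquad s'=-\frac{z^2}{\alpha^2},\qquad s''=\frac{2z^3}{\alpha^6},\qquad s'''=-\frac{6z^4(2-\alpha^2)}{\alpha^{10}}.
\end{equation}
We also record that
\begin{equation}\label{eq:ell}
\ell(\alpha)=z+\alpha^2/z,\qquad \ell'(\alpha)=2\alpha^3/z^3.
\end{equation}
Recall that $s_N(l)=v^T(l-A)^{-1}v$, and put $\delta_N=s_N-s$.

\begin{lemma}\label{lem:rmt}
(a) For each $k\ge0$, $\delta_N^{(k)}\to0$ in probability, uniformly on compact subsets of $(\sqrt2,\infty)$.

\noindent(b) For any $0<|\ha|<1$ the vector $(U_N,U_N',\Lambda_N)$ has the limit described in Theorem \ref{thm:sphere}, and
\begin{equation}\label{eq:delta}
\delta_N(\hl)=\frac{U_N}{\sqrt N}+\frac{\Lambda_N}{N},\qquad \delta_N'(\hl)=\frac{U_N'}{\sqrt N}+\OP(N^{-1}).
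\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be bounded and continuous, and let $\bar\varphi=\frac1N\sum_i\varphi(\lambda_i)$. By (F2),
\begin{equation}\label{eq:rep}
\sqrt N\big(v^T\varphi(A)v-\bar\varphi\big)=\frac{N}{|\xi|^2}S_N,\qquad
S_N=\frac1{\sqrt N}\sum_{j=1}^N(\xi_j^2-1)\big(\varphi(\lambda_j)-\bar\varphi\big).
\end{equation}
Since $\mathbb{E}e^{it(\xi_1^2-1)}=e^{-t^2+O(|t|^3)}$ for small $t$, (F1) gives, for each fixed $t\in\mathbb{R}$,
\[
\mathbb{E}\big[e^{itS_N}\,\big|\,\lambda_1,\dots,\lambda_N\big]
=\exp\Big(-\frac{t^2}N\sum_j\big(\varphi(\lambda_j)-\bar\varphi\big)^2+O(N^{-1/2})\Big)\toP e^{-t^2\Var_{\musc}\varphi}.
\]
This limit is deterministic, and $N/|\xi|^2\to1$ in probability. So \eqref{eq:rep} is asymptotically $\mathcal N(0,2\Var_{\musc}\varphi)$, and asymptotically independent of any function of the eigenvalues that converges in law. As $\lmax\to\sqrt2$, the same holds if $\varphi$ is bounded and continuous only on some $(-\infty,\sqrt2+\varepsilon]$.

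(a) Taking $\varphi(x)=(l-x)^{-k-1}$ and using (F1) gives convergence at each $l$. It is locally uniform because $s_N^{(k)}$ is monotone on $(\lmax,\infty)$ and $s^{(k)}$ is continuous.

(b) Let $\phi(x)=(\hl-x)^{-1}$. Applying (F3) to $\phi^2$ gives $\frac1N\Tr G_N^2=-s'(\hl)+\OP(N^{-1})$, which is the second part of \eqref{eq:delta}. The first part holds by definition. With $q=\hz/\sqrt2$ we have $\hl=(q+q^{-1})/\sqrt2$ and $1-q^2=\ha^2$, so the Poisson kernel formula shows that $\phi$ has coefficients $\tau_k=\hz q^{|k|}/\ha^2$. By (F3), $\Lambda_N$ is asymptotically Gaussian with mean $\hz q^2/\ha^4$ and variance $2\hz^2q^2/\ha^8$, as in \eqref{eq:law}.

Now apply the first paragraph to linear combinations of $\phi$ and $-\phi^2$. By the Cram\'er-Wold device the triple converges jointly, and $(U,U')$ is a centered Gaussian vector independent of $\Lambda$. Its covariance is twice that of $(\phi,-\phi^2)$ under $\musc$. Since $\int\phi^{k+1}d\musc=(-1)^ks^{(k)}(\hl)/k!$, we get
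\[
\Var U=-2s'-2s^2,\qquad\Cov(U,U')=-s''-2ss',\qquad\Var U'=-\tfrac13s'''-2(s')^2,
\]
all evaluated at $\hl$. Inserting \eqref{eq:s} gives \eqref{eq:law}.
\end{proof}

\section{Reduction to a low-dimensional critical point}\label{sec:reduction}

The two lemmas of this section are deterministic.

\begin{lemma}\label{lem:cs}
Let $l>\lmax$, $|\sigma|=1$ and $\alpha=v\cdot\sigma$. Then
\begin{equation}\label{eq:cs}
\sigma^TA\sigma\le l-\alpha^2/s_N(l).
\end{equation}
If $(l-A)\sigma=cv$ for some $c\in\mathbb{R}$, then equality holds, and $\alpha=cs_N(l)$ and $c^2s_N'(l)=-1$.
\end{lemma}

\begin{proof}
As $l-A$ is positive definite, Cauchy-Schwarz gives $\alpha^2\le s_N(l)\,\sigma^T(l-A)\sigma$, which is \eqref{eq:cs}. If $\sigma=c(l-A)^{-1}v$, then $v\cdot\sigma=cs_N(l)$, $|\sigma|^2=-c^2s_N'(l)$ and $\sigma^T(l-A)\sigma=c\alpha=\alpha^2/s_N(l)$.
\end{proof}

For $l>\lmax$ define
\begin{equation}\label{eq:h}
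h_N(y,l)=f(r\alpha)+g(r)+\beta r^2\Big(l-\frac{\alpha^2}{s_N(l)}\Big).
\end{equation}

\begin{lemma}\label{lem:crit}
Let $f,g$ be $C^1$, let $(\sigma,r)$ attain the maximum in \eqref{eq:M}, and let $\alpha=v\cdot\sigma$. Suppose that $|\alpha|<1$ and, for the ball, that $r$ is interior to $\cR$. Put
\begin{equation}\label{eq:mult}
c=\frac{f'(r\alpha)}{2\beta r},\qquad l=\sigma^TA\sigma+c\alpha.
\end{equation}
If $l>\lmax$, then $h_N(y,l)=M_N$ and $\nabla h_N(y,l)=0$.
\end{lemma}

\begin{proof}
The gradient in $\sigma$ of the function in \eqref{eq:M} is $2\beta r^2(A\sigma+cv)$. At a maximizer on the sphere it is parallel to $\sigma$, and taking the inner product with $\sigma$ shows that $A\sigma+cv=l\sigma$. So we are in the equality case of Lemma \ref{lem:cs}. This gives $h_N(y,l)=M_N$ and
\[
\partial_\alpha h_N=2\beta r^2\Big(c-\frac{\alpha}{s_N(l)}\Big)=0,\qquad
\partial_lh_N=\beta r^2\big(1+c^2s_N'(l)\big)=0.
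\]
For the ball, equality in \eqref{eq:cs} also shows that $\rho\mapsto h_N((\alpha,\rho),l)$ is the function in \eqref{eq:M} evaluated at $(\sigma,\rho)$. It is maximal at the interior point $\rho=r$, so $\partial_rh_N=0$.
\end{proof}

\section{Leading order behavior}\label{sec:leading}

\begin{proposition}\label{prop:lln}
(a) We have $\eta_N:=\max_{|\sigma|=1}\big(\sigma^TA\sigma-z(v\cdot\sigma)\big)_+\toP0$.

\noindent(b) For each $0<|\alpha|<1$ there are random unit vectors $\sigma_N$ such that $v\cdot\sigma_N\to\alpha$ and $\sigma_N^TA\sigma_N\to z(\alpha)$ in probability.
\end{proposition}

\begin{proof}
(a) Fix $\varepsilon\in(0,1)$, and let $I$ be the finite set of $a\in(0,1)$ for which $z(a)$ is a multiple of $\varepsilon$. For each $\alpha\in[-1,1]$ some $a\in I$ satisfies $|z(a)-z(\alpha)|\le\varepsilon\le z(a)$, and then
\[
\ell(a)-\frac{\alpha^2}{z(a)}=z(\alpha)+\frac{(z(a)-z(\alpha))^2}{2z(a)}\le z(\alpha)+\frac\varepsilon2.
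\]
With probability tending to one, \eqref{eq:cs} applies at all the points $\ell(a)$, $a\in I$, and gives
\[
\eta_N\le\frac\varepsilon2+\max_{a\in I}\Big|\frac1{s_N(\ell(a))}-\frac1{z(a)}\Big|.
\]
The last term is $\oP(1)$ by Lemma \ref{lem:rmt} (a) and \eqref{eq:s}.

(b) Take $l=\ell(\alpha)$, $c=\operatorname{sign}(\alpha)/\sqrt{-s_N'(l)}$ and $\sigma_N=c(l-A)^{-1}v$. By Lemma \ref{lem:rmt} (a) and \eqref{eq:s}, $s_N(l)\to z(\alpha)$ and $c\to\alpha/z(\alpha)$ in probability. Lemma \ref{lem:cs} and \eqref{eq:ell} then give $v\cdot\sigma_N\to\alpha$ and $\sigma_N^TA\sigma_N\to l-\alpha^2/z(\alpha)=z(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sphere} (a) and \ref{thm:ball} (a)]
Part (a) of the proposition gives $M_N\le\max\cB+\oP(1)$. Part (b) and the continuity of $f$ give $M_N\ge\cB(y)-\oP(1)$ for each $y$ with $0<|\alpha|<1$. Such $y$ are dense and $\cB$ is continuous, so $M_N\to\max\cB$ in probability.
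\end{proof}

\section{Fluctuations}\label{sec:fluct}

We now work under the hypotheses of parts (b). Until the last step we assume that $\cB$ has a single maximizer $\hy$.

\subsection{Location of the maximizer}
Let $(\sigma_N,r_N)$ be a measurably chosen maximizer in \eqref{eq:M}. Write $\alpha_N=v\cdot\sigma_N$, let $y_N$ be the corresponding value of $y$, and define $c_N,l_N$ by \eqref{eq:mult}.

\begin{lemma}\label{lem:loc}
In probability $(y_N,l_N)\to(\hy,\hl)$. With probability tending to one, $h_N(y_N,l_N)=M_N$ and $\nabla h_N(y_N,l_N)=0$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:gap}
M_N=\cB(y_N)+\beta r_N^2\big(\sigma_N^TA\sigma_N-z(\alpha_N)\big)\le\cB(y_N)+\beta\eta_N.
\end{equation}
Since $M_N\to\max\cB$ and $\eta_N\to0$, it follows that $\cB(y_N)\to\max\cB$. By compactness $y_N\to\hy$. As $\hr>0$, the equality in \eqref{eq:gap} now forces $\sigma_N^TA\sigma_N\to\hz$. The equation $\partial_\alpha\cB(\hy)=0$ reads
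\begin{equation}\label{eq:foc}
f'(\hr\ha)=2\beta\hr\ha/\hz,
\end{equation}
so $c_N\to\ha/\hz$ and $l_N\to\hz+\ha^2/\hz=\hl$. All these limits hold in probability. Since $\hl>\sqrt2$, Lemma \ref{lem:crit} applies with probability tending to one.
\end{proof}

\subsection{Expansion of a critical value}

\begin{lemma}\label{lem:taylor}
Let $\Phi$ and the random $\Phi_N$ be $C^2$ functions on a ball centered at $\hx\in\mathbb{R}^n$, with $\nabla^2\Phi_N\to\nabla^2\Phi$ uniformly in probability. Suppose that $D=\nabla^2\Phi(\hx)$ is invertible and that $b_N=\nabla\Phi_N(\hx)$ is $\OP(N^{-1/2})$. If $x_N\to\hx$ in probability and $\mathbb{P}(\nabla\Phi_N(x_N)=0)\to1$, then
\[
\Phi_N(x_N)=\Phi_N(\hx)-\tfrac12b_N^TD^{-1}b_N+\oP(N^{-1}).
\]
\end{lemma}

\begin{proof}
Let $\Delta=x_N-\hx$. Uniformly on the segment from $\hx$ to $x_N$ we have $\nabla^2\Phi_N=D+\oP(1)$. Hence $0=b_N+(D+\oP(1))\Delta$, and so $\Delta=-D^{-1}b_N+\oP(N^{-1/2})$. Insert this into Taylor's formula $\Phi_N(x_N)=\Phi_N(\hx)+b_N\cdot\Delta+\frac12\Delta^T(D+\oP(1))\Delta$.
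\end{proof}

\subsection{Proof of the fluctuation results}

\begin{proof}[Proof of Theorems \ref{thm:sphere} (b) and \ref{thm:ball} (b)]
The limit law of $(U_N,U_N',\Lambda_N)$ is given by Lemma \ref{lem:rmt} (b). For $x=(y,t)$ near $\hx=(\hy,0)$ let $\Phi_N(y,t)=h_N(y,\ell(\alpha)+t)$, and define $\Phi$ in the same way with $s$ in place of $s_N$. Then
\begin{equation}\label{eq:diff}
\Phi_N(y,t)=\Phi(y,t)+\beta r^2\alpha^2\,\psi_N(\ell(\alpha)+t),\qquad\psi_N=\frac1s-\frac1{s+\delta_N}.
\end{equation}
By Lemma \ref{lem:rmt} (a), $\nabla^2\Phi_N\to\nabla^2\Phi$ uniformly in probability near $\hx$. Let $x_N=(y_N,l_N-\ell(\alpha_N))$. By Lemma \ref{lem:loc}, $x_N\to\hx$ in probability, and with probability tending to one $x_N$ is a critical point of $\Phi_N$ with value $M_N$. To apply Lemma \ref{lem:taylor} we compute $D$, $\Phi_N(\hx)$ and $b_N$.

\emph{The Hessian.} By \eqref{eq:s} and \eqref{eq:ell}, for \emph{every} $y$ near $\hy$,
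\[
\Phi(y,0)=\cB(y),\qquad\partial_t\Phi(y,0)=\beta r^2\big(1+\alpha^2s'/s^2\big)=0.
\]
Therefore $\nabla\Phi(\hx)=0$, and $D$ is the invertible matrix
\[
D=\begin{pmatrix}\nabla^2\cB(\hy)&0\\0&d\end{pmatrix},\qquad
d=\beta\hr^2\ha^2\Big(\frac{s''}{s^2}-\frac{2(s')^2}{s^3}\Big)(\hl)=\frac{\beta\hr^2\hz^3}{\ha^4}.
\]

\emph{The value.} By \eqref{eq:s} and \eqref{eq:delta},
\[
\hz^2\psi_N(\hl)=\frac{U_N}{\sqrt N}+\frac{\Lambda_N}N-\frac{U_N^2}{\hz N}+\oP(N^{-1}),\qquad
\hz^2\psi_N'(\hl)=\frac1{\sqrt N}\Big(\frac{2\hz}{\ha^2}U_N+U_N'\Big)+\OP(N^{-1}).
\]
Since $\tk=\beta\hr^2\ha^2/\hz^2$, \eqref{eq:diff} gives
\[
N\Phi_N(\hx)=N\cB(\hy)+\sqrt N\tk U_N+\tk\Lambda_N-\frac{\tk}{\hz}U_N^2+\oP(1).
\]

\emph{The gradient.} Differentiate \eqref{eq:diff} at $\hx$, using $\nabla\Phi(\hx)=0$, \eqref{eq:ell} and $\hz^2+2\ha^2=2$. Up to errors $\OP(N^{-1/2})$,
\begin{align*}
\sqrt N\,\partial_t\Phi_N&=\tk\Big(\frac{2\hz}{\ha^2}U_N+U_N'\Big)=w^TV_N,\qquad\text{where }w=\frac{\beta\hr^2}{\hz^2}\binom{2\hz}{\ha^2},\\
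\sqrt N\,\partial_\alpha\Phi_N&=\frac{2\tk}{\ha}U_N+\frac{2\ha^3}{\hz^3}\,w^TV_N=2\tk\Big(\frac{2}{\ha\hz^2}U_N+\frac{\ha^3}{\hz^3}U_N'\Big),\\
\sqrt N\,\partial_r\Phi_N&=\frac{2\tk}{\hr}U_N\qquad\text{(ball only)}.
\end{align*}
The last two lines are the entries of $KV_N$. For the sphere, let $K$ denote the first row alone, that is $K=2\beta\ha\hz^{-4}(2,\ha^4/\hz)$.

Lemma \ref{lem:taylor} now yields
\[
NM_N=N\cB(\hy)+\sqrt N\tk U_N+\tk\Lambda_N-\frac{\tk}{\hz}U_N^2-\frac12V_N^T\Big(K^T\big(\nabla^2\cB(\hy)\big)^{-1}K+\frac{ww^T}d\Big)V_N+\oP(1).
\]
As $ww^T/d=\hr^2Q$, this is \eqref{eq:ball} for the ball and \eqref{eq:sphere} for the sphere.

\emph{Two maximizers.} In this case \eqref{eq:gap} shows that the distance from $y_N$ to the pair of maximizers tends to zero in probability. On each of the events $\{\alpha_N>0\}$ and $\{\alpha_N<0\}$ the argument above gives the expansion attached to the maximizer of that sign, so it suffices to see that the two expansions agree. For the sphere they depend only on $\cB(\ha)$, $\ha^2$ and $\cB''(\ha)$. For the ball only the term $K^T(\nabla^2\cB)^{-1}K$ needs checking. By \eqref{eq:foc}, at either maximizer
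\[
\partial_{\alpha\alpha}\cB=\hr^2\big(f''(\hr\ha)-4\beta/\hz^3\big),\qquad
\partial_{\alpha r}\cB=\hr\ha\big(f''(\hr\ha)-2\beta/\hz\big).
\]
Equal diagonals force $f''(\hr\ha)=f''(-\hr\ha)$, so the off-diagonal entries are opposite. With $P=\operatorname{diag}(-1,1)$, the change $\ha\to-\ha$ therefore replaces $\nabla^2\cB$ by $P(\nabla^2\cB)P$ and $K$ by $PK$. This leaves $K^T(\nabla^2\cB)^{-1}K$ unchanged.
\end{proof}

\section{Example: Linear spike}\label{sec:example}

This section is not needed for the proofs. It verifies the claim about $Q$ in Remark \ref{rem:diff}. Let $f(x)=hx$ with $h>0$. Then $h=2\beta\ha/\hz$, $\kappa=h^2/(4\beta)$ and $\cB''(\ha)=-4\beta/\hz^3$, so that
\[
G=\begin{pmatrix}0&0\\0&\frac{\beta\ha^8}{2\hz^5}\end{pmatrix},\qquad\text{whereas}\qquad(G-Q)_{22}=-\frac{\beta\ha^{10}}{\hz^7}<0.
\]
On the event $\hl>\lmax$, the inequality \eqref{eq:cs} alone gives
\[
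L_N\le N\max_{\alpha\in\mathbb{R}}\Big\{h\alpha+\beta\hl-\frac{\beta\alpha^2}{s_N(\hl)}\Big\}=N\big(\beta\hl+\kappa s_N(\hl)\big)=N\cB(\ha)+\sqrt N\kappa U_N+\kappa\Lambda_N.
\]
The Gaussian vector $(U,U')$ is non-degenerate, because no non-trivial combination of $\phi$ and $\phi^2$ is constant on $[-\sqrt2,\sqrt2]$. Hence any symmetric matrix for which \eqref{eq:sphere} holds must be positive semi-definite. This is true of $G$ and false of $G-Q$.

\begin{thebibliography}{BCLW21}

\bibitem[AGZ10]{AGZ10} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem[BCLW21]{BCLW21} J. Baik, E. Collins-Woodfin, P. Le Doussal and H. Wu, \emph{Spherical spin glass model with external field}, J. Stat. Phys. 183 (2021), arXiv:2010.06123.

\bibitem[BF23]{BF23} D. Belius and L. Fr\"ober, \emph{Fluctuations of the ground state of the spiked spherical Sherrington-Kirkpatrick model}, arXiv:2307.14836 (2023).

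\bibitem[BK19]{BK19} D. Belius and N. Kistler, \emph{The TAP-Plefka variational principle for the spherical SK model}, Comm. Math. Phys. 367 (2019), 991--1017.

\bibitem[BS00]{BS00} J. F. Bonnans and A. Shapiro, \emph{Perturbation Analysis of Optimization Problems}, Springer, 2000.

\bibitem[BY05]{BY05} Z. D. Bai and J. Yao, \emph{On the convergence of the spectral empirical process of Wigner matrices}, Bernoulli 11 (2005), 1059--1092.

\bibitem[CS17]{CS17} W.-K. Chen and A. Sen, \emph{Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models}, Comm. Math. Phys. 350 (2017), 129--173.

\bibitem[DZ15]{DZ15} A. Dembo and O. Zeitouni, \emph{Matrix optimization under random external fields}, J. Stat. Phys. 159 (2015), 1306--1326.

\bibitem[FG65]{FG65} G. E. Forsythe and G. H. Golub, \emph{On the stationary values of a second-degree polynomial on the unit sphere}, J. Soc. Indust. Appl. Math. 13 (1965), 1050--1068.

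\bibitem[FLD14]{FLD14} Y. V. Fyodorov and P. Le Doussal, \emph{Topology trivialization and large deviations for the minimum in the simplest random optimization}, J. Stat. Phys. 154 (2014), 466--490.

\bibitem[Kiv19]{Kiv19} P. Kivimae, \emph{Critical fluctuations for the spherical Sherrington-Kirkpatrick model in an external field}, arXiv:1908.07512 (2019).

\bibitem[KTJ76]{KTJ76} J. M. Kosterlitz, D. J. Thouless and R. C. Jones, \emph{Spherical model of a spin-glass}, Phys. Rev. Lett. 36 (1976), 1217--1220.

\bibitem[LS20]{LS20} B. Landon and P. Sosoe, \emph{Fluctuations of the 2-spin SSK model with magnetic field}, arXiv:2009.12514 (2020).

\bibitem[TAP77]{TAP77} D. J. Thouless, P. W. Anderson and R. G. Palmer, \emph{Solution of `Solvable model of a spin glass'}, Philos. Mag. 35 (1977), 593--601.

\bibitem[vdV98]{vdV98} A. W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.

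\end{thebibliography}

\end{document}
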